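\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mypara}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\nop}{\mathsf{nop}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\call}{\mathsf{call}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\hull}{\mathsf{hull}}
\newcommand{\an}[1]{\lfloor #1\rfloor}
\newcommand{\cl}[1]{\textup{\textsf{#1}}}

\title{Emptiness of Timed-Register Pushdown Automata\\ is EXPSPACE-complete}
\author{Claude}
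\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the cost of analyzing recursive systems that store and
compare timestamps. We work with timed-register pushdown automata, which subsume
dense-timed pushdown automata, allow strict and diagonal constraints, and do not
assume that time is monotone. Their emptiness problem was known to be
\cl{EXPTIME}-hard and in \cl{2-EXPTIME}. We prove that it is
\cl{EXPSPACE}-complete. Runs are described by derivation trees of a grammar over
the integers, and an exchange argument shows that such grammars can be explored
in polynomial space, by remembering two extremal values in each dyadic range.
The same complexity holds for several stacks under a bound on context switches.
In contrast, two phases or a bounded scope give undecidability, although the
behaviors then still have bounded tree-width.
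\end{abstract}

\section{Introduction}

Programs that combine real time with recursion are commonly modeled by adding a
stack to timed automata~\cite{AD94}. The stack may be untimed~\cite{BER94}, or
its symbols may carry ages~\cite{AAS12}. For these timed pushdown automata
(TPDA), emptiness is \cl{EXPTIME}-complete. Akshay, Gastin and
Krishna~\cite{AGK16} gave a proof that views behaviors as graphs of bounded
tree-width. With Sarkar~\cite{AGKS17}, they turned it into an implemented
algorithm for closed guards. Its tree automaton keeps a few timestamps modulo a
constant, and records whether the distances between them are small or big. That
paper names open guards, diagonal guards, and several stacks with bounded
rounds, phases or scope as further targets. A logical treatment of strict guards
and general data structures followed in~\cite{AGJK19}. All these methods rely on
the monotonicity of time: once an event is further in the past than the largest
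constant, its exact age never matters again.

Clemente and Lasota~\cite{CL15} showed that the ages on the stack of a TPDA add
no expressive power. To obtain a stack that does use time, they proposed
\emph{timed-register pushdown automata} (trPDA). Here states, input letters and
stack symbols hold timestamps, transitions are arbitrary difference constraints,
and timestamps need not come in increasing order. In full generality the model
of~\cite{CL15} is undecidable, and a \cl{NEXPTIME} upper bound was obtained
there for an \emph{orbit-finite} subclass. Clemente, Lasota, Lazi\'c and
Mazowiecki~\cite{CLLM17} then proved decidability, in \cl{2-EXPTIME}, for all
trPDA whose transitions push or pop one symbol at a time. As they do, we use the
name trPDA for this model. To our knowledge, the best lower bound for both
classes has remained \cl{EXPTIME}.

The algorithm of~\cite{CLLM17} translates a trPDA into an exponentially larger
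branching vector addition system with one integer counter and sign tests, and
solves that system in exponential time. It has been open whether the second step
needs exponential time, even when the counter is confined to a range $[0,B]$
given in binary. Mazowiecki and Pilipczuk~\cite{MP19} proved that the bounded
problem is \cl{EXPTIME}-complete with two counters, and also with one counter
that can be doubled. They left the plain one-counter case between \cl{PSPACE}
and \cl{EXPTIME}. It is \cl{PSPACE}-complete if one removes either the
branching~\cite{FJ15} or the upper bound~\cite{FLLMS17}.

In this paper, we close these gaps. (i) Non-emptiness of trPDA is
\cl{EXPSPACE}-complete. It is \cl{PSPACE}-complete for a fixed number of
registers and unary constants, and \cl{NEXPTIME}-complete for orbit-finite trPDA
(Theorem~\ref{thm:main}). (ii) The main step is a polynomial-space algorithm for
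branching systems with one integer counter and arbitrary interval tests
(Theorem~\ref{thm:pspace}). It cuts the values into polynomially many dyadic
ranges, and stores only the least and the greatest value found so far in each
range. We show that these suffice to make progress with a tree of exponential
size. (iii) Finally, we settle for trPDA the three multi-stack restrictions
named in~\cite{AGKS17}. With boundedly many contexts or rounds, the problem is
decidable and still \cl{EXPSPACE}-complete (Theorem~\ref{thm:contexts}). With
two phases, or with bounded scope, it is undecidable
(Theorem~\ref{thm:undec}).

\section{Timed systems with registers}
\label{sec:model}

Let $k,M\geq1$ be integers. Take a finite set of \emph{labels}, each with a
\emph{dimension} in $\{0,\dots,k\}$. An \emph{object} consists of a label, of
dimension $j$ say, and of $j$ real numbers, any two of which differ by at most
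$M$. These numbers are its \emph{registers}. An object of dimension $0$ is
\emph{untimed}. A \emph{constraint} is a Boolean combination of inequalities
$t-t'\leq e$, with $e\in\Z$ and $|e|\leq M$. A relation on objects is
\emph{definable} if it is given, for each tuple of labels, by a constraint on
all the registers involved. Registers of different objects may be arbitrarily
far apart.

\begin{definition}
A \emph{trPDA} $\Sys$ has sets $Q$, $\Sigma$, $\Gamma$ of states, letters and
stack symbols. Each is the set of objects over a finite set of labels, and
$\Sigma$ contains an untimed letter $\varepsilon$. It also has definable sets
$Q_0,Q_f\subseteq Q$ and definable relations
\[
\nop\subseteq Q\times\Sigma\times Q,\qquad
\push\subseteq Q\times\Sigma\times Q\times\Gamma,\qquad
\pop\subseteq Q\times\Gamma\times\Sigma\times Q.
\]
A step from $p$ to $q$ reading $a$ leaves the stack unchanged if it uses
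$(p,a,q)\in\nop$, pushes $s$ if it uses $(p,a,q,s)\in\push$, and removes the top
symbol $s$ if it uses $(p,s,a,q)\in\pop$. A run is \emph{balanced} if it starts
and ends with an empty stack. It is \emph{accepting} if it is balanced and leads
from $Q_0$ to $Q_f$.
\end{definition}

The \emph{non-emptiness problem} asks whether there is an accepting run. The
number $k$ is written in unary. Unless stated otherwise, $M$ and the constants
are written in binary. A trPDA is \emph{orbit-finite}~\cite{CL15} if there is a
bound on the distance between the registers of $q$ and $s$ in all
$(p,a,q,s)\in\push$, and between those of $p$ and $s$ in all
$(p,s,a,q)\in\pop$.

\begin{remark}
In~\cite{CL15,CLLM17}, the sets $Q,\Sigma,\Gamma$ are themselves defined by
constraints, which must imply some bound on the differences within an object. If
their constants are at most $M'$, then $kM'$ is such a bound, because a gap
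larger than $M'$ could be widened at will. Moving these constraints into the
transitions gives our presentation. Using rational timestamps, or accepting with
an arbitrary stack, does not change the complexity.
\end{remark}

\begin{theorem}\label{thm:main}
The non-emptiness problem for trPDA is
\begin{enumerate}
\item \cl{EXPSPACE}-complete, with hardness already for $M=1$;
\item \cl{PSPACE}-complete if $k$ is fixed and $M$ is in unary, with hardness
already for $k=M=1$;
\item \cl{NEXPTIME}-complete for orbit-finite trPDA.
\end{enumerate}
\end{theorem}

The upper bound in item 3 is from~\cite{CL15}. We prove the other upper bounds
in Sections~\ref{sec:grammar} and~\ref{sec:pspace}, and the lower bounds in
Section~\ref{sec:lower}.

\section{Grammars for runs of timed systems}
\label{sec:grammar}

In this section, we describe balanced runs by a grammar over the integers. The
idea of summarizing a run by a finite type and a single integer is due
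to~\cite{CL15,CLLM17}. We give a full construction, because
Section~\ref{sec:multi} needs a version that also records when selected steps
take place.

\subsection{Interval grammars}

An \emph{interval} is a nonempty, possibly unbounded, interval of $\Z$, with
endpoints written in binary. We identify an integer $e$ with $\{e\}$. Sums and
differences of intervals are taken elementwise, and are again intervals.

\begin{definition}
An \emph{interval grammar} has finitely many nonterminals $X$, each with an
interval $I_X$, finitely many \emph{marks} $\#$, and finitely many rules
$X\to\alpha_1\cdots\alpha_r$. Each $\alpha_i$ is a nonterminal, a mark or an
interval. In a \emph{derivation tree}, a leaf for an interval carries an integer
from that interval, and a leaf for a mark carries $0$. The \emph{value} of a
node is the sum of the leaves below it. Every node labeled $X$ must have its
value in $I_X$.
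\end{definition}

When $I_X$ is not specified, it is $\Z$. A \emph{fact} is an expression $X(x)$
with $x\in I_X$. It is \emph{derivable} if some derivation tree has a root
labeled $X$ with value $x$. The \emph{trace} of a tree lists its marks from left
to right, each paired with the sum of the leaves to its left.

A grammar is \emph{signed} if every $I_X$ is $\Z_{<0}$, $\{0\}$ or $\Z_{>0}$,
and every rule is either a binary rule $X\to YZ$ or a \emph{terminal} rule. The
terminal rules are $X\to e$ with $e\in I_X\cap\{-1,0,1\}$, and $X\to\#$ with
$I_X=\{0\}$. Each nonterminal then has a fixed sign. We view derivations of a
signed grammar as binary trees labeled by facts, whose leaves come from terminal
rules. The following normal form is routine (Appendix~\ref{app:normal}).

\begin{lemma}\label{lem:normal}
An interval grammar can be transformed in logarithmic space into a signed
grammar. Each old nonterminal $X$ has three copies $X^-,X^0,X^+$, and the pairs
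(value, trace) of trees with root $X$ are exactly those of trees whose root is
one of the copies.
\end{lemma}

\subsection{From trPDA to interval grammars}

For the upper bounds we assume that all labels have dimension $k$. This is
achieved by adding registers that no constraint mentions. For $m\in\Z$, let
$o+m$ be the object $o$ with $m$ added to each register. The \emph{anchor}
$\an{o}$ is the integer part of the first register, and $\bar o=o-\an{o}$.

We also allow $\Sys$ to have finitely many marks. A mark $\#$ comes with two
states $g_\#,g'_\#$, both with integer registers and anchor $0$. For each
$m\in\Z$, it permits a step from $g_\#+m$ to $g'_\#+m$ that leaves the stack
unchanged. The \emph{trace} of a run starting in $p$ is the list of the pairs
$(\#,m-\an{p})$ for these steps.

A \emph{warp} is an increasing bijection $f\colon\R\to\R$ with $f(t+1)=f(t)+1$
and $f(0)\in\Z$. Warps preserve constraints and differences of anchors, so they
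map runs to runs with the same trace. The \emph{type} $[p,q]$ of a pair of
states is the region of $(\bar p,\bar q)$. It consists of the labels, the
integer parts of the registers, and the relative order (with equalities) of $0$
and the fractional parts. Piecewise linear interpolation on $[0,1]$ gives the
following.
\begin{itemize}
\item[(W1)] Any $r$ reals are mapped to multiples of $1/(r+1)$ by some warp with
$f(0)=0$.
\item[(W2)] Two pairs $(p,q)$ with the same type and the same $\an q-\an p$ are
mapped to each other by a warp.
\end{itemize}

\begin{theorem}\label{thm:grammar}
Given a trPDA $\Sys$ with marks, we can build in time
$(|\Sys|\,(2kM)^k)^{O(1)}$ an interval grammar whose nonterminals include all
types, and which has the following property. There is a balanced run from $p$ to
$q$ with trace $\theta$ iff the fact $[p,q](\an q-\an p)$ has a derivation with
trace $\theta$.
\end{theorem}

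Call an object \emph{basic} if its anchor is $0$ and its registers are multiples
of $1/(7k+1)$. These registers lie in $[-M,M+1)$, so there are at most
$((2M+1)(7k+1))^k$ basic objects for each label. By (W1), any seven objects can
be warped together into integer translates of basic objects. The \emph{tripod}
with legs $J_1,J_2,J_3$, which are intervals, is the set
\[
\{(u+j_1,\,u+j_2,\,u+j_3)\mid u\in\Z,\ j_1\in J_1,\ j_2\in J_2,\ j_3\in J_3\}.
\]

\begin{lemma}\label{lem:tripod}
Let $o_1,o_2$ be basic states, $o_3$ a basic stack symbol and $o_4$ a basic
letter. Consider the triples $(m_1,m_2,m_3)\in\Z^3$ such that, for some
$m_4\in\Z$, there is a step from $o_1+m_1$ to $o_2+m_2$ that pushes $o_3+m_3$
and reads $o_4+m_4$. They form a union of $O(M^3)$ tripods, computable in time
polynomial in $|\Sys|$ and $M$. The same holds for steps that pop.
\end{lemma}

\begin{proof}
A \emph{pattern} lists $m_1,\dots,m_4$ in a non-decreasing order. For each of
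the three consecutive differences, it either gives a value in $\{0,\dots,3M\}$
or says that the difference exceeds $3M$. If $m_j-m_i>3M$, every register of
$o_j+m_j$ exceeds every register of $o_i+m_i$ by more than $M$. Hence a pattern
determines the truth of every constraint, and we can test it on one
representative. Now project $m_4$ away from a pattern. The other three integers
are constrained only by their two consecutive differences, which range
independently over two intervals. This is a tripod, with $u$ the middle one of
the three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grammar}]
Replace each $\nop$ step by a push followed at once by a pop, using fresh labels
for the symbol and the intermediate state. The grammar has the following rules,
where all objects range over the basic ones.
\begin{itemize}
\item[(G1)] $[p,p]\to0$, and $[g_\#,g'_\#]\to\#$ for each mark.
\item[(G2)] $[p,r]\to[p,q]\,[q,r]$.
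\item[(G3)] Let $(J_1,J_2,J_3)$ be the legs of a tripod of
Lemma~\ref{lem:tripod} for going from $p$ to $p'$, pushing $s$ and reading $a$.
Let $(K_1,K_2,K_3)$ be the legs of a tripod for going from $q'$ to $q$, popping
$s$ and reading $b$. With a fresh nonterminal $U$, add
\[
[p,q]\to(-J_1)\;U\;K_2,\qquad U\to J_2\;[p',q']\;(-K_1),\qquad I_U=J_3-K_3.
\]
\end{itemize}
The time bound is clear.

Suppose that a type derives the value $z$ with trace $\theta$. We show by
induction that some pair of this type, with anchor difference $z$, is joined by
a balanced run with trace $\theta$. By (W2), this then holds for all such pairs.
The case (G1) is immediate. In case (G2), let the subtrees have values $y$ and
$y'$. We concatenate runs from $p$ to $q+y$ and from $q+y$ to $r+y+y'$.

In case (G3), let $0,u,m_{p'},m_{q'},v,m_q$ be the successive partial sums of
the values of $-J_1$, $J_2$, $[p',q']$, $-K_1$, $K_2$. The value of $U$ is
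$v-u\in J_3-K_3$, so there is an integer $m_s\in(u+J_3)\cap(v+K_3)$. Then
$(0,m_{p'},m_s)$ is in the first tripod and $(m_{q'},m_q,m_s)$ is in the second.
So we can push $s+m_s$ while going from $p$ to $p'+m_{p'}$, continue to
$q'+m_{q'}$ by induction, and pop $s+m_s$ while going to $q+m_q$. In each case,
every subrun starts at the anchor given by the sum of the leaves to the left of
its subtree. Hence the traces agree.

Conversely, we use induction on the length of a balanced run. An empty run or a
single marked step is covered by (G1). If the run splits into two shorter
balanced runs, we warp its three endpoints into translates of basic states and
use (G2). Otherwise it consists of a push, a balanced run and the matching pop.
We warp the seven objects in this push and pop into translates of basic objects.
Their anchors then lie in two tripods of Lemma~\ref{lem:tripod}, with centers
$u$ and $v$ say. The anchor of the stack symbol shows that $v-u\in J_3-K_3$. So
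(G3) applies, with the partial sums described above.
\end{proof}

\section{Polynomial space for interval grammars}
\label{sec:pspace}

This section contains the main construction of the paper. Marks play no role
here, and we treat them as the integer $0$.

\begin{theorem}\label{thm:pspace}
Given an interval grammar and a fact $X(x)$ with $x$ in binary, one can decide
in polynomial space whether $X(x)$ is derivable.
\end{theorem}

The proof rests on two lemmas. The first bounds the values that a derivation
needs. It is proved in Appendix~\ref{app:values}, with pumps and residues in the
spirit of~\cite{GHLT16}. Semilinearity of the derivable values, with exponential
bounds as in item 2, was established in~\cite{CLLM17}.

\begin{lemma}\label{lem:values}
Consider a signed grammar with $n$ nonterminals. Put $P=2^n$, $D=(2P)^n$ and
$L=2PD(nD^2+1)=2^{O(n^2)}$.
\begin{enumerate}
\item Every derivable fact $X(x)$ with $|x|\leq L$ has a derivation with all
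values in $[-4L,4L]$.
\item There is $d\in\{1,\dots,D\}$ such that, for $|x|\geq L$, the derivability
of a fact $X(x)$ depends only on $X$ and on $x\bmod d$.
\end{enumerate}
\end{lemma}

Item 1 alone gives only exponential time. There are exponentially many facts in
this range, and the obvious bound on the size of a derivation is doubly
exponential.

\subsection{Cells and hulls}

Fix a signed grammar with $n$ nonterminals, and an integer $B\geq2$ with $\beta$
binary digits. A fact $X(x)$ is \emph{bounded} if $|x|<B$. There are at most
$nB$ bounded facts. The \emph{scale} of a bounded fact is $0$ if $x=0$, and is
otherwise the number $j\in\{1,\dots,\beta\}$ with
\[
2^{j-1}\ \leq\ \min(|x|,\,B-|x|)\ <\ 2^j .
\]
Two bounded facts are in the same \emph{cell} if they have the same nonterminal
and the same scale, and agree on whether $|x|\leq B/2$. There are at most
$2n(\beta+1)$ cells. A fact with value $-1$, $0$ or $1$ is alone in its cell.
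For $j\geq1$ we have:
\begin{itemize}
\item[(S1)] two values in a cell of scale $j$ differ by less than $2^{j-1}$;
\item[(S2)] if $X(x)$ has scale at least $j$ and $|e|<2^{j-1}$, then $X(x+e)$ is
a bounded fact.
\end{itemize}

Let $\Phi$ be a set of bounded facts. Its \emph{hull}, written $\hull(\Phi)$,
consists of the facts $X(x)$ with $a\leq x\leq b$ for some $X(a),X(b)\in\Phi$
that lie in a common cell. Facts in the hull need not be derivable. A
\emph{$\Phi$-tree} is a binary tree labeled by bounded facts, whose leaves are
in $\Phi$ and whose inner nodes follow binary rules. That is, a node $X(y+z)$
has children $Y(y)$ and $Z(z)$ for some rule $X\to YZ$.

\begin{lemma}\label{lem:small}
If some $\Phi$-tree has its root outside $\hull(\Phi)$, then there is such a
tree with at most $N=(1+nB^2)^{\beta+1}$ inner nodes.
\end{lemma}

The idea is to trade many copies of an interior value for a mixture of two
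stored values. For instance, $10,10,10,10,10$ may become $8,8,13,8,13$. The
total is unchanged, and the sum of any consecutive block moves by less than
$13-8$.

\begin{proof}
Among the $\Phi$-trees with root outside $\hull(\Phi)$, take one with the fewest
inner nodes. Its root is an inner node. By minimality, every other node is
labeled in $\hull(\Phi)$, no inner node is labeled in $\Phi$, and no fact occurs
twice on a branch.

For $0\leq j\leq\beta+1$, let $V_j$ consist of the root and of the inner nodes
of scale less than $j$. Thus $|V_0|=1$, and $V_{\beta+1}$ is the set of all
inner nodes. Fix $j\leq\beta$. For $v\in V_{j+1}\setminus V_j$, let $u(v)$ be
the nearest ancestor of $v$ in $V_j$. We claim that, for each $u\in V_j$ and
each fact $Y(y)$, fewer than $B$ nodes $v\in V_{j+1}\setminus V_j$ have label
$Y(y)$ and $u(v)=u$. This gives $|V_{j+1}|\leq(1+nB^2)|V_j|$, and hence the
lemma.

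Suppose that there are $B$ such nodes. The fact $Y(y)$ has scale $j$, and it
lies in $\hull(\Phi)$ but not in $\Phi$. So its cell contains
$Y(a),Y(b)\in\Phi$ with $a<y<b$. In particular $j\geq1$. By (S1), the number
$w=b-a$ satisfies $w<2^{j-1}\leq B$. Choose $w$ of these nodes. They have the
same label, so none is an ancestor of another. List them from left to right as
$v_1,\dots,v_w$, and put
\[
e_i=i\,(y-a)\bmod w\ \in\{0,\dots,w-1\}\qquad(0\leq i\leq w).
\]
Then $e_0=e_w=0$, and each $e_i-e_{i-1}$ equals $y-a$ or $y-b$. Replace the
subtree at $v_i$ by the leaf $Y\bigl(y-(e_i-e_{i-1})\bigr)$, which is $Y(a)$ or
$Y(b)$. Then recompute the values of the ancestors.

We check that the result is a $\Phi$-tree. The node $u$ and its ancestors lie
above all the $v_i$, so their values change by $e_0-e_w=0$. Any other node whose
value changes lies strictly between $u$ and some $v_i$. Such a node is not in
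$V_j$, so its scale is at least $j$. The chosen nodes below it form a block
$v_{i_1+1},\dots,v_{i_2}$, so its value changes by $e_{i_1}-e_{i_2}$. This is
less than $2^{j-1}$ in absolute value, and by (S2) the new label is a bounded
fact. We have obtained a $\Phi$-tree with the same root and fewer inner nodes, a
contradiction.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
Add a rule $X_0\to X\,(-x)$ and apply Lemma~\ref{lem:normal}. We may thus assume
that the grammar is signed and that the target is a fact $X_0(0)$. Take
$B=4L+1$, with $L$ as in Lemma~\ref{lem:values}.

The algorithm is nondeterministic. It keeps a set $\Phi$ of bounded facts, with
at most two in each cell. Initially, $\Phi$ holds the facts given by the
terminal rules. It accepts as soon as $X_0(0)\in\Phi$, and until then it repeats
the following two steps.
\begin{enumerate}
\item Work on an initially empty stack of at most $\log_2N+2$ facts. Any number
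of times, either push a member of $\Phi$, or replace the two top facts by a
bounded fact that follows from them, in either order, by a binary rule.
\item Add the top fact to $\Phi$. If its cell now contains three members of
$\Phi$, delete the middle one.
\end{enumerate}
All stored facts are derivable, so acceptance is sound.

Suppose that $X_0(0)$ is derivable and is not yet in $\Phi$. It is alone in its
cell, so it is outside $\hull(\Phi)$. The initial facts are also alone in their
cells, so they are never deleted. Hence the derivation of $X_0(0)$ given by
Lemma~\ref{lem:values} is a $\Phi$-tree. By Lemma~\ref{lem:small}, some
$\Phi$-tree with at most $N+1$ leaves has its root outside $\hull(\Phi)$. A
binary tree with $m$ leaves can be evaluated on a stack of $\log_2m+1$ entries,
by always treating the larger subtree first. So Step~1 can produce this root,
and Step~2 then strictly enlarges the hull. The hull has at most $nB$ elements,
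so some computation accepts.

We have $\beta=O(n^2)$. The algorithm stores $O(n\beta+\beta^2)$ facts, of
$O(\beta)$ bits each. Savitch's theorem completes the proof.
\end{proof}

\mypara{Upper bounds in Theorem~\ref{thm:main}}
Build the grammar of Theorem~\ref{thm:grammar}. Add a rule $X_0\to[p,q]\;\Z$ for
all basic $p\in Q_0$ and $q\in Q_f$. Since $Q_0$ and $Q_f$ are closed under
warps, $\Sys$ has an accepting run iff $X_0(0)$ is derivable. The grammar has
exponential size in general, and polynomial size if $k$ is fixed and $M$ is in
unary. Theorem~\ref{thm:pspace} gives both bounds.

\smallskip
A bounded branching VASS of dimension one~\cite{MP19} is an interval grammar in
which every $I_X$ is the same interval $[0,B]$, and the rules have the forms
$X\to YZ$, $X\to Y\,e$ and $X\to0$. With the lower bound of~\cite{FJ15}, we also
obtain the answer to the question of~\cite{MP19}.

\begin{corollary}
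Reachability for bounded branching VASS of dimension one is
\cl{PSPACE}-complete.
\end{corollary}

\section{Lower bounds for timed systems}
\label{sec:lower}

We need a hardness result for grammars under logarithmic-space reductions, so
that it can be scaled up. The proof adapts an idea of Fearnley and
Jurdzi\'nski~\cite{FJ15}: several counts are packed into one number, and only
the most significant count is tested.

\begin{lemma}\label{lem:qbf}
Derivability of a fact $X_0(0)$ in a signed grammar without marks is
\cl{PSPACE}-hard under logarithmic-space reductions.
\end{lemma}

\begin{proof}
We reduce from the truth of a formula
$\mathsf{Q}_1v_1\cdots\mathsf{Q}_mv_m\,\varphi$, where $\varphi$ is a
conjunction of $r$ clauses with at most three literals each~\cite{SM73}. Put
$R=2^{m+2}$ and $N_i=2^{m-i}$. For $\alpha\in\{0,1\}^i$, put
$\langle\alpha\rangle=\sum_{l\leq i}\alpha_lR^{l-1}$. For $b\in\{0,1\}$, let
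$w_{i,b}=bR^{i-1}+\sum_jR^{m+j-1}$, where $j$ ranges over the clauses made true
by $v_i=b$. Take the rules
\begin{align*}
A_i&\to w_{i,0}\mid w_{i,1}, &
C_j&\to -tR^{m+j-1}\quad(t=1,2,3),\\
F_m&\to A_1\cdots A_m\,C_1\cdots C_r, & I_{F_m}&=[0,R^m-1],\\
F_i^b&\to F_i\;(-bN_iR^{i-1}), & I_{F_i^b}&=[0,R^{i-1}-1].
\end{align*}
Add $F_{i-1}\to F_i^0F_i^1$ if $\mathsf{Q}_i=\forall$, and
$F_{i-1}\to F_i^0F_i^0\mid F_i^1F_i^1$ if $\mathsf{Q}_i=\exists$. We show the
following for $i=m,\dots,0$.
\begin{itemize}
\item[(a)] Each derivable value of $F_i$ has the form
$\sum_{l\leq i}e_lR^{l-1}$ with $0\leq e_l\leq N_i$.
\item[(b)] For $\alpha\in\{0,1\}^i$, the fact $F_i(N_i\langle\alpha\rangle)$ is
derivable iff $\mathsf{Q}_{i+1}v_{i+1}\cdots\mathsf{Q}_mv_m\,\varphi$ holds
under $\alpha$.
\end{itemize}
In the rule for $F_m$, the total coefficient of each $R^{m+j-1}$ lies in
$[-3,3]$. The interval $I_{F_m}$ therefore forces all these coefficients to be
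$0$. So $F_m$ derives exactly the numbers $\langle\alpha\rangle$ for satisfying
assignments $\alpha$.

Assume (a) and (b) for $i$. Then $F_i^b$ selects the values of $F_i$ with
$e_i=bN_i$, and erases that digit. Adding two such values causes no carry, since
$2N_i=N_{i-1}<R$. This gives (a) for $i-1$. A digit of the sum is $0$ only if
both digits are $0$, and it is $2N_i$ only if both are $N_i$. So the sum is
$N_{i-1}\langle\alpha\rangle$ iff both summands are $N_i\langle\alpha\rangle$,
which gives (b).

Thus $F_0(0)$ is derivable iff the formula is true. The grammar can be written
in logarithmic space, and we finish with Lemma~\ref{lem:normal}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
\emph{Item 2.} We simulate a signed grammar with one register $t$, and with
state labels $\call(X)$, $\ret$ and some auxiliary ones. In $\call(X)$, the
automaton picks a rule for $X$. For $X\to e$, it adds $e$ to $t$ and goes to
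$\ret$. For $X\to YZ$, it pushes a timed symbol with label $I_X$ and register
$t$, then pushes the untimed symbol $Z$, and goes to $\call(Y)$. In $\ret$, it
pops a symbol and keeps $t$ unchanged. If the symbol is $Z$, it goes to
$\call(Z)$. If the symbol is $(I,t')$, it checks that $t-t'\in I$, which is a
sign test, and stays in $\ret$.

By induction, there is a balanced run from $(\call(X),t)$ to $(\ret,t+x)$ iff
$X(x)$ is derivable. We make $\call(X_0)$ initial and $\ret$ final, and apply
Lemma~\ref{lem:qbf}.

\emph{Item 1.} Let $\mathcal L\in\cl{EXPSPACE}$. Padding its words to a suitable
exponential length gives a language in \cl{PSPACE}, to which
Lemma~\ref{lem:qbf} applies. Logarithmic space in the padded word is polynomial
space in the original word $w$. So a deterministic machine with polynomial work
space prints, on input $w$, the rules and signs of a signed grammar in which
$X_0(0)$ is derivable iff $w\in\mathcal L$. We may assume that nonterminals are
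named by bit strings of one polynomial length, and that $X_0$ is named
$0\cdots0$.

We use the automaton of item 2, with polynomially many further registers in the
state. Each of them equals $t$ or $t+1$, and so stores one bit. These bits hold
the current nonterminal, a configuration of the machine and the rule last
printed. One step of the machine is a $\nop$ step with a constraint of
polynomial size. So is a change of $t$ by $\pm1$ that preserves the bits. To
pick a rule for $X$, the automaton restarts the machine and stops it
nondeterministically at a printed rule for $X$. The name of $Z$ is pushed and
popped bit by bit, with untimed symbols. This trPDA has $M=1$, is computable in
polynomial time, and has an accepting run iff $w\in\mathcal L$.

\emph{Item 3.} For $\mathcal L\in\cl{NEXPTIME}$, the padded language is in
\cl{NP}. So it reduces in logarithmic space to subset sum. An instance
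$(a_1,\dots,a_r;b)$ is positive iff $X_0(0)$ is derivable from the rules
$X_0\to A_1\cdots A_r\,(-b)$ and $A_i\to0\mid a_i$. Generate the constants by
repeated doubling and make the rules binary, keeping $I_X=\Z$ for all $X$. Now
proceed as for item 1, but without the timed symbols $(I_X,t)$. Instead, push a
single timed symbol equal to $t$ at the start, and require it to equal $t$ when
it is popped at the end. In every step, all the registers involved are within
distance $2$ of each other. So this trPDA is orbit-finite.
\end{proof}

\section{Timed systems with several stacks}
\label{sec:multi}

A trPDA with $h$ stacks has relations $\push_j$ and $\pop_j$ for each stack $j$.
Its accepting runs start and end with all stacks empty. A \emph{context} is a
part of a run that uses at most one stack. A \emph{phase} is a part that pops
from at most one stack.

\begin{theorem}\label{thm:contexts}
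Given a trPDA with several stacks and a number $c\geq1$ in unary, it is
\cl{EXPSPACE}-complete to decide whether some accepting run consists of at most
$c$ contexts. The problem is \cl{PSPACE}-complete if $k$ is fixed and $M$ is in
unary.
\end{theorem}

As in the untimed case~\cite{QR05}, we guess the states at which contexts change
and treat each stack separately. The difficulty is that the anchors of these
states are unbounded, and that all stacks must agree on them. The next lemma,
proved in Appendix~\ref{app:sync}, deals with this.

\begin{lemma}\label{lem:sync}
Let $G_1,\dots,G_h$ be signed grammars, each with a start nonterminal. Assume
that every derivation tree from a start nonterminal contains exactly the marks
$\#_1,\dots,\#_c$, once each and in this order. One can decide in polynomial
space whether the grammars have such trees with one common trace.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:contexts}]
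Hardness is the case $h=c=1$. For the upper bounds, consider an accepting run
with exactly $c$ contexts, some of which may be empty. Let $g_0,\dots,g_c$ be
the states at their boundaries. By (W1), we may assume that the registers of
these states are multiples of $1/\kappa$, where $\kappa=k(c+1)+1$. Multiply all
timestamps, all constants and $M$ by $\kappa$. Then the $g_i$ have integer
registers, and after a translation $\an{g_0}=0$.

We enumerate all choices of integer states $\bar g_0\in Q_0$,
$\bar g_1,\dots,\bar g_{c-1}\in Q$ and $\bar g_c\in Q_f$ with anchor $0$,
together with a stack $j_i$ for each context $i$. For each stack $j$, define a
trPDA $\Sys_j$ with one stack and with states $(g,i)$, where
$1\leq i\leq c+1$. At a level $i\leq c$ with $j_i=j$, it has the steps $\nop$,
$\push_j$ and $\pop_j$. At a level $i\leq c$ with $j_i\neq j$, it has a $\nop$
step between any two states. The only other steps are those of the marks
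$\#_i$, which lead from $(\bar g_i,i)+m$ to $(\bar g_i,i+1)+m$.

There is an accepting run that matches the choice, with boundary states
$\bar g_i+m_i$ and $m_0=0$, iff every $\Sys_j$ has a balanced run from
$(\bar g_0,1)$ with trace $(\#_1,m_1)\cdots(\#_c,m_c)$. In one direction,
replace each context of another stack by a single $\nop$ step. In the other,
take as the $i$-th context the part at level $i$ of the run of $\Sys_{j_i}$.

Apply Theorem~\ref{thm:grammar} and Lemma~\ref{lem:normal} to each $\Sys_j$. As
start nonterminal, try each of the three copies of
$[(\bar g_0,1),(\bar g_c,c+1)]$. Lemma~\ref{lem:sync} then decides whether there
is a common trace. The grammars have size
$(c\,|\Sys|\,(2k\kappa M)^k)^{O(1)}$, which gives both bounds.
\end{proof}

A bound on the number of rounds just prescribes the sequence $j_1,\dots,j_c$, so
the same proof covers it. Bounds on phases or on scope also give behaviors of
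bounded tree-width~\cite{MP11,CGK12}. For trPDA, this is not enough for
decidability.

\begin{theorem}\label{thm:undec}
Non-emptiness is undecidable for trPDA with two stacks and $k=M=1$, even if
\begin{enumerate}
\item every run consists of at most two phases, or
\item in every accepting run, each symbol is popped within $12$ stack operations
of being pushed.
\end{enumerate}
\end{theorem}

\begin{proof}
We simulate a Minsky machine with counters $c_1,c_2$, which decrements a counter
only after finding it positive. Let $t_0$ be the initial value of the register
$t$.

For item 1, first push $(\mathsf{zero},t_0)$ on stack 2. Keep $c_1$ as the
height of stack 1 above a bottom marker, and keep $c_2$ as $t-t_0$. Guess the
outcome of each test on $c_2$, and record it by pushing $(\mathsf{zero},t)$ or
$(\mathsf{pos},t)$ on stack 2. When the machine halts, empty stack 1 and set $t$
to an arbitrary value $t^*$. In the second phase, empty stack 2. Check that
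$t'=t^*$ for each symbol $(\mathsf{zero},t')$, and that $t'>t^*$ for each symbol
$(\mathsf{pos},t')$. The bottom symbol forces $t^*=t_0$. So there is an
accepting run iff the machine halts.

For item 2, stack 1 holds three symbols, with registers $t_0+c_1$, $t_0$,
$t_0+c_2$ in this order. To simulate an instruction, move them one by one to
stack 2, and then back. Each pop loads the symbol into $t$, and can compare it
with the previous value of $t$. So on the way out the automaton learns which
counters are zero, and on the way back it adds the required $\pm1$. This takes
$12$ stack operations. When the machine halts, pop the three symbols.
\end{proof}

\section{Conclusion}

We have shown that non-emptiness of trPDA is \cl{EXPSPACE}-complete, with one
stack or with boundedly many contexts. With monotone time, the one-stack problem
is \cl{EXPTIME}-complete~\cite{CLLM17}, so the step from exponential time to
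exponential space is the exact price of giving up monotonicity. The tree
automata of~\cite{AGK16,AGKS17} may forget the size of a big distance. Our
algorithm keeps distances exactly, and instead forgets most of the facts it has
derived. Theorem~\ref{thm:undec} shows that, without monotonicity, no method can
rely on bounded tree-width alone.

Two questions remain. Our algorithm may enlarge the hull exponentially many
times in the size of the grammar, and we do not know whether a non-empty trPDA
always has an accepting run of doubly exponential length. We have also not
implemented the algorithm, and it would be useful to see whether hulls can be
combined with zones to avoid enumerating types.

\begin{thebibliography}{99}
\bibitem{AAS12} P.~A. Abdulla, M.~F. Atig, J.~Stenman. Dense-timed pushdown
automata. LICS 2012.
\bibitem{AGJK19} S.~Akshay, P.~Gastin, V.~Jug\'e, S.~Krishna. Timed systems
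through the lens of logic. LICS 2019.
\bibitem{AGK16} S.~Akshay, P.~Gastin, S.~Krishna. Analyzing timed systems using
tree automata. CONCUR 2016; \emph{Log. Methods Comput. Sci.} 14(2), 2018.
\bibitem{AGKS17} S.~Akshay, P.~Gastin, S.~Krishna, I.~Sarkar. Towards an
efficient tree automata based technique for timed systems. CONCUR 2017.
arXiv:1707.02297.
\bibitem{AD94} R.~Alur, D.~L. Dill. A theory of timed automata.
\emph{Theor. Comput. Sci.} 126(2), 1994.
\bibitem{ACH16} M.~F. Atig, D.~Chistikov, P.~Hofman, K.~Narayan Kumar,
P.~Saivasan, G.~Zetzsche. The complexity of regular abstractions of one-counter
languages. LICS 2016. arXiv:1602.03419.
\bibitem{BER94} A.~Bouajjani, R.~Echahed, R.~Robbana. On the automatic
verification of systems with continuous variables and unbounded discrete data
structures. Hybrid Systems II, 1994.
\bibitem{CL15} L.~Clemente, S.~Lasota. Timed pushdown automata revisited.
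LICS 2015. arXiv:1503.02422.
\bibitem{CLLM17} L.~Clemente, S.~Lasota, R.~Lazi\'c, F.~Mazowiecki. Timed
pushdown automata and branching vector addition systems. LICS 2017. Journal
version: Binary reachability of timed-register pushdown automata and branching
vector addition systems, \emph{ACM Trans. Comput. Log.} 20(3), 2019.
\bibitem{CGK12} A.~Cyriac, P.~Gastin, K.~Narayan Kumar. MSO decidability of
multi-pushdown systems via split-width. CONCUR 2012.
\bibitem{FJ15} J.~Fearnley, M.~Jurdzi\'nski. Reachability in two-clock timed
automata is PSPACE-complete. \emph{Inf. Comput.} 243, 2015.
\bibitem{FLLMS17} D.~Figueira, R.~Lazi\'c, J.~Leroux, F.~Mazowiecki, G.~Sutre.
Polynomial-space completeness of reachability for succinct branching VASS in
dimension one. ICALP 2017.
\bibitem{GHLT16} S.~G\"oller, C.~Haase, R.~Lazi\'c, P.~Totzke. A polynomial-time
algorithm for reachability in branching VASS in dimension one. ICALP 2016.
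\bibitem{KT10} E.~Kopczy\'nski, A.~W. To. Parikh images of grammars: complexity
and applications. LICS 2010.
\bibitem{MP11} P.~Madhusudan, G.~Parlato. The tree width of auxiliary storage.
POPL 2011.
\bibitem{MP19} F.~Mazowiecki, M.~Pilipczuk. Reachability for bounded branching
VASS. CONCUR 2019. arXiv:1904.10226.
\bibitem{Pap81} C.~H. Papadimitriou. On the complexity of integer programming.
\emph{J. ACM} 28(4), 1981.
\bibitem{QR05} S.~Qadeer, J.~Rehof. Context-bounded model checking of concurrent
software. TACAS 2005.
\bibitem{SM73} L.~J. Stockmeyer, A.~R. Meyer. Word problems requiring
exponential time. STOC 1973.
\end{thebibliography}

\newpage
\appendix
\centerline{\Large\textbf{Appendix}}

\section{Proof of Lemma~\ref{lem:normal}}
\label{app:normal}

Add nonterminals that derive exactly $0$, $1$ and $-1$. By repeated doubling,
add nonterminals that derive exactly $2^i$ and $-2^i$, for $i$ up to the length
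of the input. A constant is then a sequence of these nonterminals. Add also a
nonterminal $T$ that derives every integer. Replace each interval $J$ in a
right-hand side by a fresh nonterminal with interval $J$, whose only right-hand
side is $T$. Replace each mark by a fresh nonterminal that produces it.

Next, let $X$ have $I_X=[a,b]$. Move its rules to a fresh nonterminal $X_0$, set
$I_{X_0}=I_X=\Z$, and add
\[
X_1\to X_0\,(1-a),\qquad X_2\to X_1\,(a-1)\,(-b-1),\qquad X\to X_2\,(b+1),
\]
with $I_{X_1}=\Z_{>0}$ and $I_{X_2}=\Z_{<0}$. For an infinite endpoint, omit the
corresponding test and its two constants. The added constants sum to $0$ and lie
together to the right of $X_0$. So values and traces are unchanged.

Now make all non-terminal rules binary, splitting long ones and padding short
ones with the nonterminal for $0$. Finally, split each nonterminal into three
copies according to sign, and take all combinations of copies in the binary
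rules. Keep only those terminal rules whose value has the sign of the copy. A
copy whose sign is excluded by the interval gets no rules. Each of these stages
runs in logarithmic space. \qed

\section{Proof of Lemma~\ref{lem:values}}
\label{app:values}

Put $W=2D$. Then $W\geq4P$ and $L=(nD^2+1)PW$. Let $E$ be the set of facts that
have a derivation with all values in $[-4L,4L]$. Let $E_0$ be the set of facts
$X(x)\in E$ with $|x|\leq P$.

\mypara{Pumps and seeds}
A \emph{spine} is a sequence of facts $X_0(x_0),\dots,X_r(x_r)$, all of the same
nonzero sign, with the following property. For each $i\geq1$, there are a fact
$Z(z)\in E_0$ and a rule $X_i\to X_{i-1}Z$ or $X_i\to ZX_{i-1}$ such that
$x_i=x_{i-1}+z$. Shifting all values of a spine away from zero by the same
amount gives a spine again. A spine is \emph{low} if $|x_i|\leq2P$ for all $i$.

A \emph{pump} for $Y$ is a low spine from $Y(y)$ to $Y(y')$ with $|y|<|y'|$. For
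each $Y$ that has a pump, fix one with the least $|y|$, and let
$d_Y=|y'|-|y|$. Let $d$ be the product of these numbers, so that
$1\leq d\leq D$. A \emph{seed} is the last fact of a low spine that starts in
$E_0$ and has a pump as a contiguous part.

\mypara{Residue trees}
A \emph{residue tree} is labeled by pairs $(X,r)$, where $X$ has nonzero sign
and $r\in\Z/d\Z$. It is built by the following rules. In (R2) and (R3), the
grammar must have a rule $X\to YZ$ or $X\to ZY$, and $Y$ must have the sign of
$X$.
\begin{itemize}
\item[(R1)] If $X(x)$ is a seed, then $(X,x\bmod d)$ may label a leaf.
\item[(R2)] If $Z(z)\in E_0$, then $(X,r+z)$ may have the single child $(Y,r)$.
\item[(R3)] The pair $(X,r+r')$ may have the children $(Y,r)$ and $(Z,r')$.
\end{itemize}
A subtree may be replaced by any residue tree with the same root nonterminal.
This only shifts the residues of the ancestors.

\begin{claim}\label{cl:size}
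If $(X,r)$ is the root of a residue tree, then it is the root of one with at
most $(nd^2+1)P$ nodes.
\end{claim}

\begin{proof}
For each nonterminal $Y$ that occurs in residue trees, fix a smallest residue
tree $T_Y$ with $Y$ at the root and any residue. No nonterminal repeats on a
branch of $T_Y$, so it has fewer than $P$ nodes.

Take a smallest tree for $(X,r)$. No label repeats on a branch, so a branch has
at most $nd$ nodes. Call a node \emph{big} if its subtree has at least $P$
nodes. Suppose that there are $d$ big nodes, none an ancestor of another.
Replacing the subtree at one of them by the corresponding $T_Y$ shifts the
residue at the root by some amount. Among any $d$ elements of $\Z/d\Z$, some
nonempty subfamily sums to $0$. Making those replacements gives a smaller tree
for $(X,r)$, which is impossible.

So the big nodes are covered by fewer than $d$ branches, and there are at most
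$nd^2$ of them. The other nodes form at most $nd^2+1$ subtrees, with fewer than
$P$ nodes each.
\end{proof}

\begin{claim}\label{cl:realize}
Let $X(x)$ be a fact with $|x|\geq L$, and suppose that $(X,x\bmod d)$ is the
root of a residue tree. Then $X(x)$ is derivable. If also $|x|\leq3L$, then
$X(x)\in E$.
\end{claim}

\begin{proof}
We prove the following by induction on $s$. If the residue tree has $s$ nodes
and $|x|\geq sW$, then $X(x)$ can be derived from facts of $E_0$ using only
values of absolute value at most $|x|+sW$. By Claim~\ref{cl:size} we can take
$sW\leq L$, so this suffices.

(R1) Let $X(x_0)$ be the seed. Then $|x|-|x_0|$ is a non-negative multiple of
$d$. The spine of the seed contains a fact $Y(y_1)$ at which some pump starts.
The fixed pump for $Y$ starts no further from zero than $y_1$. So we can insert
at this point $(|x|-|x_0|)/d_Y$ shifted copies of the fixed pump, and shift the
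rest of the spine by $|x|-|x_0|$. The new spine starts in $E_0$ and ends in
$X(x)$. Each shift is at most $|x|+2P$, so all absolute values are at most
$|x|+4P\leq|x|+W$.

(R2) Put $y=x-z$. Since $|z|\leq P\leq W$, the number $y$ has the sign of $x$,
and $(s-1)W\leq|y|\leq|x|+W$. Apply the induction hypothesis to $Y(y)$.

(R3) Let the subtrees for $Y$ and $Z$ have $s_1$ and $s_2$ nodes, so that
$s=s_1+s_2+1$. Choose $z\equiv r'\pmod d$, with the sign of $Z$, such that
$s_2W\leq|z|\leq(s_2+1)W$. Then $y=x-z$ has the sign of $x$, and
$s_1W\leq|y|\leq|x|+(s_2+1)W$. By induction, $Y(y)$ needs absolute values at
most $|y|+s_1W\leq|x|+sW$. Likewise, $Z(z)$ needs absolute values at most
$(2s_2+1)W\leq2sW\leq|x|+sW$.
\end{proof}

\mypara{The induction}
Take any derivation tree. Call a node \emph{free} if some downward path from it,
possibly of length $0$, keeps the same sign and ends at a value of absolute
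value greater than $P$. So a node that is not free has absolute value at most
$P$, and its children of the same sign are not free either. We prove, from the
leaves upwards, that each node $X(x)$ satisfies:
\begin{itemize}
\item[(a)] if $|x|\leq L$, then $X(x)\in E$;
\item[(b)] if the node is free, then $(X,x\bmod d)$ is the root of a residue
tree.
\end{itemize}
A leaf satisfies (a) and is not free. Consider an inner node with children
$Y(y)$ and $Z(z)$. By (a), every proper descendant that is not free is in $E_0$.

For (a), let $|x|\leq L$, and say $|y|\geq|z|$. Suppose first that
$|y|\leq3L$. A child of absolute value at most $L$ is in $E$ by (a). A child of
larger absolute value is free, and so it is in $E$ by (b) and
Claim~\ref{cl:realize}. Hence $X(x)\in E$.

Suppose now that $|y|>3L$. Then $y$ and $z$ have opposite signs, $|z|>2L$, and
both children are free. Move $y$ and $z$ towards zero by the same multiple of
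$d$, to obtain $y'$ and $z'$ with $L\leq|z'|<L+d$. Then $y'+z'=x$ and
$L\leq|y'|=|z'|+|x|\leq3L$. By (b) and Claim~\ref{cl:realize}, both $Y(y')$ and
$Z(z')$ are in $E$. Hence $X(x)\in E$.

For (b), let the node be free. Suppose first that it has a free child of its own
sign. We use (R3) if the other child is free, and (R2) if it is not.

Otherwise, $|x|>P$. Descend from the node to a leaf, always choosing a child
with the same sign and at least half the absolute value. Such a child exists,
because a value is the sum of the values of the two children. No node on this
path has a free child of its own sign. So all nodes of the path below the top
have absolute value at most $P$, and $|x|\leq2P$. Consider the sibling of one of
these lower nodes. If it has the sign of the path, it is not free. If not, its
absolute value is less than that of the path node. In both cases its absolute
value is at most $P$, so it is in $E_0$ by (a).

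Read upwards, the path is therefore a low spine that starts in $E_0$, at
absolute value $1$. The absolute value at most doubles at each step. So for each
$i=0,\dots,n$, the first absolute value that is at least $2^i$ is less than
$2^{i+1}$. This gives $n+1$ successive positions with increasing absolute
values, and two of them carry the same nonterminal. Hence the spine contains a
pump, $X(x)$ is a seed, and (R1) applies.

Item 1 of the lemma is (a). For item 2, a node $X(x)$ with $|x|\geq L$ is free.
By (b) and Claim~\ref{cl:realize}, every fact $X(x')$ with $|x'|\geq L$ and
$x'\equiv x\pmod d$ is then derivable. \qed

\section{Proof of Lemma~\ref{lem:sync}}
\label{app:sync}

We use three known results.
\begin{itemize}
\item[(K1)] Over a fixed alphabet, a one-counter automaton with $s$ states (with
unit updates, zero tests and $\varepsilon$-moves) has the same Parikh image as
some finite automaton with $s^{O(1)}$ states~\cite{ACH16}.
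\item[(K2)] Over a fixed alphabet of $a$ letters, the Parikh image of a finite
automaton with $s$ states is a finite union of sets
$v_0+\N v_1+\dots+\N v_a$, where all entries of the vectors $v_i\in\N^a$ are at
most $s^{O(1)}$~\cite{KT10}.
\item[(K3)] If a system of linear equations and inequalities with integer
coefficients has an integer solution, then it has one whose bit length is
polynomial in that of the system~\cite{Pap81}.
\end{itemize}

Let $n$ be the size of the input. Let $G_j^\circ$ be $G_j$ without the rules
that produce marks. The \emph{skeleton} of a derivation tree consists of the
nodes whose subtree contains a mark. It has $c$ leaves, and $c-1$ \emph{forks},
which are the nodes with both children in the skeleton. The \emph{offsets} of a
node are the sum $l$ of the leaves to the left of its subtree, and the number
$r$ obtained by adding its value to $l$. We first show that, if there is a
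common trace, then there are trees with a common trace in which all skeleton
offsets have polynomially many bits.

\mypara{Chains and profiles}
A \emph{chain} of $G_j$ from $X_0$ to $X_t$ is a sequence of facts
$X_0(x_0),\dots,X_t(x_t)$ with $t\geq0$. For each $i\geq1$, it comes with a rule
$X_{i-1}\to Z_iX_i$ (a left step) or $X_{i-1}\to X_iZ_i$ (a right step). The
fact $Z_i(z_i)$, where $z_i=x_{i-1}-x_i$, must be derivable in $G_j^\circ$.
Cutting the two edges below each fork splits a skeleton into $2c-1$ chains.

The \emph{profile} of a chain is a vector
$(x^+,x^-,\lambda^+,\lambda^-,\rho^+,\rho^-)\in\N^6$. Here
$x^\pm=\max(\pm x_0,0)$. The entry $\lambda^\pm$ is the sum of
$\max(\pm z_i,0)$ over the left steps, and $\rho^\pm$ is the same sum over the
right steps.

The profiles of the chains from $X$ to $Y$ form the Parikh image of a
one-counter automaton over six letters. Its counter holds an integer, whose sign
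is kept in the state. It first loads $x_0$ one unit at a time, reading the
letter for $x^+$ or for $x^-$. For each step, it chooses a rule and subtracts
$z_i$ one unit at a time, reading the appropriate one of the other four letters.
Meanwhile it checks that $Z_i(z_i)$ is derivable in $G_j^\circ$. By item 2 of
Lemma~\ref{lem:values}, this check needs at most $L+d$ states. The automaton
also tests that each $x_i$ has the sign of $X_i$, and it may stop at $Y$. In all
it has $2^{O(n^2)}$ states. By (K1) and (K2), the set of these profiles is a
finite union of linear sets $v_0+\N v_1+\dots+\N v_6$ with entries at most
$2^{O(n^2)}$.

\mypara{A linear system}
Fix trees for $G_1,\dots,G_h$ with a common trace. Keep the way in which their
chains are attached to each other, the nonterminals at the ends of the chains,
and the rules at the forks and leaves. For each chain, choose one of the above
linear sets that contains its profile.

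Introduce integer unknowns $m_1,\dots,m_c$. For each chain, introduce integer
unknowns $l,r$ and $l',r'$, for the offsets at its top and at its bottom, and
unknowns $n_1,\dots,n_6\in\N$. Write the entries of its profile as those of
$v_0+\sum_in_iv_i$, and impose
\[
r-l=x^+-x^-,\qquad l'=l+\lambda^+-\lambda^-,\qquad r'=r-\rho^++\rho^-.
\]
Add $l=0$ if the chain starts at a root. Add $l'=r'=m_i$ if it ends at the leaf
for $\#_i$. If it ends at a fork, add $l_1=l'$, $r_1=l_2$ and $r_2=r'$, where
$(l_1,r_1)$ and $(l_2,r_2)$ are the top offsets of the left and right chains
below the fork.

The fixed trees give a solution of this system. Conversely, given any solution,
choose chains with the resulting profiles. The value at the top of each chain is
$r-l$, and the value at its bottom is $r'-l'$. So the chains fit together at the
forks and leaves, and give derivation trees with the common trace
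$(\#_1,m_1)\cdots(\#_c,m_c)$.

The system has $O(hc)$ equations and unknowns, and its coefficients have
$O(n^2)$ bits. By (K3), it has a solution with polynomially many bits. The
offsets inside a chain differ from those at its top by at most the sum of the
entries of its profile. Hence all skeleton offsets of the resulting trees have
at most $\pi(n)$ bits, for a fixed polynomial $\pi$.

\mypara{The algorithm}
Guess $m_1,\dots,m_c$ with at most $\pi(n)$ bits each. For each $j$, guess a
skeleton from the root downwards. A node is stored as a triple $(X,l,r)$ with
$r-l\in I_X$, where $l$ and $r$ have at most $\pi(n)$ bits. The root has $l=0$.
Each child outside the skeleton is checked to be derivable in $G_j^\circ$, by
Theorem~\ref{thm:pspace}. At a leaf for $\#_i$, check that $l=r=m_i$. At most
$c$ skeleton nodes are pending at any time. So the procedure runs in
nondeterministic polynomial space, and Savitch's theorem applies. \qed

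\end{document}
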